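\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\vv}{\mathrm{v}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\init}{\operatorname{in}_{\prec}}

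\begin{document}

\title[Local v-numbers of binomial edge ideals]{Connected domination, diagonals and the local v-numbers of binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaramillo-Velez and Seccia showed that the v-number of a binomial edge ideal $J_G$, localized at its determinantal prime, is the connected domination number of $G$. We extend their theorem to every associated prime, for every graph and over every field. The formula combines connected dominating sets with a polynomial vanishing on an arrangement of diagonals. It becomes purely combinatorial for claw-free graphs, for block graphs, and for cut sets leaving at most four components. In general the polynomial cannot be dispensed with: already for chordal graphs without an induced $\mathcal{K}_{1,4}$, the v-number of $J_G$ depends on the characteristic of the field, and deciding whether it is at most a given integer is PSPACE-complete. As applications, we prove the formulas conjectured by Dey, Jayanthan and Saha for binary trees and cycles, and we show that the v-number of $J_G$ can exceed that of its initial ideal.
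\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $K$, and let $I\subsetneq S$ be a homogeneous ideal. We call a homogeneous polynomial $f$ a \emph{witness} for $\mathfrak p\in\Ass(I)$ if $(I:f)=\mathfrak p$. The \emph{local} v-\emph{number} of $I$ at $\mathfrak p$ and the v-\emph{number} of $I$ are
$$
\vv_{\mathfrak p}(I):=\min\{\deg f\mid f\text{ is a witness for }\mathfrak p\},\qquad
\vv(I):=\min_{\mathfrak p\in\Ass(I)}\vv_{\mathfrak p}(I).
$$
The v-number comes from the work of Cooper et al.\ \cite{CSTPV} on the minimum distance of Reed--Muller-type codes. For squarefree monomial ideals, Jaramillo and Villarreal \cite{JV} expressed it through stable sets of a clutter. In particular, it is independent of $K$ for those ideals.

This paper is about the binomial edge ideal $J_G$ of a simple graph $G$ on $[n]=\{1,\dots,n\}$. Its associated primes $P_{\cS}$ are indexed by the \emph{cut sets} of $G$, that is, the sets $\cS\subseteq[n]$ all of whose vertices have neighbours in at least two connected components of $G\setminus\cS$. Jaramillo-Velez and Seccia \cite[Theorem 3.2]{JS} proved that, for $G$ connected and not complete,
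\begin{equation}\label{eq:JS}
\vv_{P_\emptyset}(J_G)=\gamma_c(G),
\end{equation}
the least size of a connected dominating set. An equivalent formula was found independently by Ambhore, Saha and Sengupta \cite{ASS}.

The problem of finding $\vv_{P_{\cS}}(J_G)$ for all cut sets is stated in \cite[Question 1.3]{L1}. It has been solved for Cohen--Macaulay closed graphs by Dey, Jayanthan and Saha \cite{DJS}, for closed graphs by Shen and Zhu \cite{SZ}, and for cut sets leaving two components by Liwski \cite{L1}. For block graphs, Das, Kumar and Kushwaha \cite{DKK} give an upper bound, with equality under a condition on $\cS$. Huo, Jayanthan and Zhu \cite{HJZ} study Cohen--Macaulay bipartite graphs. The work closest to ours is Liwski's paper \cite{L2}, which gives combinatorial bounds
$$
\vv^-_{\cS}(G)\le \vv_{P_{\cS}}(J_G)\le \vv^+_{\cS}(G)
$$
for every cut set and studies when they agree. For instance, they do if the $c$ components of $G\setminus\cS$ are non-complete and have connected domination number at least $c-1$.

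We determine $\vv_{P_{\cS}}(J_G)$ with no hypothesis on $G$, $\cS$ or $K$. The answer uses the following notions.

\begin{terminology}\label{T}
Let $\cS$ be a cut set of $G$, and let $G_1,\dots,G_c$ be the components of $G\setminus\cS$, with vertex sets $V_1,\dots,V_c$.
\begin{itemize}
\item As in \cite{JS}, $\cD_c(G_i)$ is the family of sets $B\subseteq V_i$ such that any two non-adjacent vertices of $G_i$ are joined by a path whose inner vertices lie in $B$. These are the connected dominating sets of $G_i$, together with $\emptyset$ if $G_i$ is complete.
\item For $A\subseteq[n]\setminus\cS$ and $s\in\cS$, put $A_i:=A\cap V_i$ and
$$E_s(A):=\{i\in[c]\mid s\text{ has a neighbour in }A_i\}.$$
\item $\cD_{\cS}(G)$ is the family of sets $A\subseteq[n]\setminus\cS$ with $A_i\in\cD_c(G_i)$ for all $i$ and $|E_s(A)|\ge2$ for all $s\in\cS$.
\item For $E\subseteq[c]$, let $L_E:=(t_i-t_j\mid i,j\in E)\subseteq K[t_1,\dots,t_c]$ be the ideal of the diagonal indexed by $E$. Put $I_A:=\bigcap_{s\in\cS}L_{E_s(A)}$.
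\item $\cH_A$ is the set of simple graphs on $[c]$ having an edge inside $E_s(A)$ for every $s\in\cS$.
\end{itemize}
\end{terminology}

\begin{theoremx}[Theorem \ref{main}]\label{A}
For every graph $G$ and every cut set $\cS$,
$$
\vv_{P_{\cS}}(J_G)=\min\Big\{\sum_{i=1}^c\max\{|A_i|,\deg_{t_i}F\}\ \Big|\ A\in\cD_{\cS}(G),\ 0\ne F\in I_A\Big\}.
$$
\end{theoremx}

For $\cS=\emptyset$ one can take $F=1$, and \eqref{eq:JS} follows. The proof describes every multigraded component of $(J_G:P_{\cS})/J_G$, and so it also extends \cite[Proposition 3.6]{JS}. When no $G_i$ is complete, the family $\cD_{\cS}(G)$ appears in \cite{L2}, where $\vv^-_{\cS}(G)$ is shown to be the least size of its members. We will see that $\vv^+_{\cS}(G)$ is obtained by allowing only products of differences $t_i-t_j$ for $F$. Such products often suffice.

\begin{theoremx}[Theorem \ref{comb}]\label{B}
Suppose that $G$ is claw-free, a block graph or unicyclic, or that $G\setminus\cS$ has at most four components. Then
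$$
\vv_{P_{\cS}}(J_G)=\min\Big\{\sum_{i=1}^c\max\{|A_i|,\deg_H(i)\}\ \Big|\ A\in\cD_{\cS}(G),\ H\in\cH_A\Big\}.
$$
\end{theoremx}

For claw-free graphs the minimum splits into one term for each component (Corollary \ref{clawfree}). The equality in Theorem \ref{B} can fail with five components (Example \ref{five}), and in general its right-hand side can be almost the square of its left-hand side (Example \ref{gap}).

One would like some other formula that involves only the graph and holds for all graphs. There is none, and the obstruction appears as soon as the forbidden claw $\mathcal K_{1,3}$ is replaced by $\mathcal K_{1,4}$.

\begin{theoremx}[Theorems \ref{field} and \ref{pspace}]\label{C}
Let $\mathcal G$ be the class of connected chordal graphs with no induced $\mathcal K_{1,4}$.
\begin{itemize}
\item[(a)] For every $q\ge2$ there are $G\in\mathcal G$ and $k\in\NN$ such that $\vv(J_G)=k$ if $\car K$ is a prime dividing $q$, and $\vv(J_G)=k+1$ otherwise.
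\item[(b)] Over any fixed field, deciding whether $\vv(J_G)\le k$ for a given graph $G$ and a given integer $k$ is $\mathrm{PSPACE}$-complete, even for $G\in\mathcal G$.
\end{itemize}
\end{theoremx}

Thus, unless $\mathrm{NP}=\mathrm{PSPACE}$, even in characteristic zero $\vv(J_G)$ is not a minimum over objects that can be written down and checked in polynomial time, as it is in Theorem \ref{B}. Corollary \ref{patterns} determines exactly how $\vv(J_G)$ can vary with the field.

In Section \ref{examples} we prove the formulas conjectured in \cite{DJS} for binary trees and cycles. We also show that the inequality $\vv(J_G)\le\vv(\init(J_G))$, considered in \cite[Question 3.13]{JS}, fails for a suitable labelling of the $8$-cycle.

Several ingredients have earlier sources. The grading by columns is applied to v-numbers in \cite{DKK,HJZ}. Ideals of diagonal arrangements, and their generation by products of linear forms, are studied in \cite{LL,BPS}. The proof of Theorem \ref{C}(b) uses a clock in the manner of Feynman and Kitaev, an idea that underlies the hardness results for clique homology in \cite{CK,Rud}. Rudolph \cite{Rud} proved that clique homology over $\mathbb C$ is $\mathrm{PSPACE}$-complete. We need the top homology of coloured complexes over an arbitrary field, for which we give a direct reduction.

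\section{Preliminaries}

This section fixes notation and recalls the facts on binomial edge ideals and simplicial homology used later. We write $G_A$ for the subgraph of $G$ induced on $A$, and $N_G(A)$ for the set of vertices with a neighbour in $A$. A \emph{block graph} is a graph in which the vertices of every cycle form a clique.

\subsection{Binomial edge ideals}
From now on $S=K[x_1,\dots,x_n,y_1,\dots,y_n]$ and $f_{uw}:=x_uy_w-x_wy_u$. The \emph{binomial edge ideal} of $G$, introduced in \cite{HHHKR,Oht}, is $J_G:=(f_{uw}\mid\{u,w\}\in E(G))$. For $T\subseteq[n]$, let $P_T$ be generated by the variables $x_v,y_v$ with $v\in T$ and the minors $f_{uw}$ with $u,w$ in the same component of $G\setminus T$.

\begin{theorem}[{\cite[Theorem 3.2 and Corollary 3.9]{HHHKR}}]\label{decomp}
The ideals $P_T$ are prime, and $J_G=\bigcap_{T\subseteq[n]}P_T$. The minimal primes of $J_G$ are the $P_{\cS}$ with $\cS$ a cut set.
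\end{theorem}

The last assertion is stated there for connected graphs, and extends to all graphs componentwise. We grade $S$ by $\NN^n$, giving $x_v$ and $y_v$ the $v$-th unit vector as degree. The ideals $J_G$ and $P_T$ are homogeneous for this grading. The \emph{support} of $\ba\in\NN^n$ is $\{v\mid a_v>0\}$, and we put $\ba(C):=\sum_{v\in C}a_v$ and $|\ba|:=\ba([n])$.

\subsection{Witnesses and v-numbers}
A homogeneous polynomial $f$ is a witness for $P_{\cS}$ if and only if
\begin{equation}\label{eq:witness}
f\in(J_G:P_{\cS})\setminus J_G,
\end{equation}
and in that case $f\notin P_{\cS}$. Indeed, a witness clearly satisfies \eqref{eq:witness}. Conversely, assume \eqref{eq:witness}. If $f\in P_{\cS}$ then $f^2\in J_G$, which is impossible because $J_G$ is radical. Hence $P_{\cS}\subseteq(J_G:f)\subseteq(P_{\cS}:f)=P_{\cS}$.

It follows that $\vv_{P_{\cS}}(J_G)$ is the least $|\ba|$ such that $((J_G:P_{\cS})/J_G)_{\ba}\neq0$.

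\begin{definition}
Let $\vv^+_{\cS}(G)$ be the least degree of a witness for $P_{\cS}$ that is a product of variables and minors $f_{uw}$.
\end{definition}

A product is a witness exactly when $P_{\cS}$ contains none of its factors and every other minimal prime contains one. So this is the weighted transversal number $\vv^+_{\cS}(G)$ of \cite{L1,L2}.

\begin{proposition}[{\cite[Proposition 3.1]{JS}, \cite[Corollary 3.12]{ASS}}]\label{additive}
The number $\vv(J_G)$ is additive over the connected components of $G$.
\end{proposition}

\subsection{Coloured flag complexes}
A \emph{non-edge} of a simplicial complex $\Delta$ is a pair of vertices that is not a face. The complex is \emph{flag} if every set of vertices containing no non-edge is a face. It is \emph{$r$-coloured} if its vertex set is partitioned into classes $U_1,\dots,U_r$, none of which contains an edge.

\begin{remark}\label{cycles}
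If $\Delta$ is $r$-coloured, then $\dim\Delta\le r-1$, so $\widetilde H_{r-1}(\Delta;K)$ is the space of $(r-1)$-cycles. Order each face by colour. The sign with which a vertex is deleted from an $(r-1)$-face then depends only on its colour. Hence $\widetilde H_{r-1}(\Delta;K)$ is the space of functions $\psi\colon U_1\times\dots\times U_r\to K$ that vanish on non-faces and have \emph{zero line sums}: summing over any one coordinate, with the others fixed, gives zero.
\end{remark}

\section{Local v-numbers of binomial edge ideals}

We first prove the general formula. We then find cases in which the polynomial can be eliminated from it, and finally we show that the polynomial can encode simplicial homology. Terminology \ref{T} is used throughout.

\subsection{Connected domination and diagonals}
Here is the main result.

\begin{theorem}\label{main}
Let $\cS$ be a cut set of a graph $G$. Then
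$$
\vv_{P_{\cS}}(J_G)=\min\Big\{\sum_{i=1}^c\max\{|A_i|,\deg_{t_i}F\}\ \Big|\ A\in\cD_{\cS}(G),\ 0\ne F\in I_A\Big\}.
$$
\end{theorem}

The proof needs a membership test for $J_G$. For $A\subseteq[n]$, take a variable $t_C$ for the vertex set $C$ of each component of $G_A$. Define a $K$-algebra homomorphism $\pi_A$ from $S$ to the polynomial ring in these variables by
$$
\pi_A(x_v)=t_C,\quad \pi_A(y_v)=1\quad(v\in C),\qquad \pi_A(x_v)=\pi_A(y_v)=0\quad(v\notin A).
$$

\begin{lemma}\label{test}
Let $\ba\in\NN^n$ have support $A$. Then $\pi_A$ induces an isomorphism from $(S/J_G)_{\ba}$ onto the space of polynomials of degree at most $\ba(C)$ in each $t_C$.
\end{lemma}

\begin{proof}
The map $\pi_A$ kills the generators of $J_G$. It sends the monomials of degree $\ba$ onto the monomials of the stated space. Its kernel on $S_{\ba}$ is therefore spanned by the differences $\mu-\mu'$ of monomials with equal image, and we must show that these lie in $J_G$.

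If $\mu\ne\mu'$, some component of $G_A$ contains vertices $u,w$ such that the exponent of $x_u$ is larger in $\mu$ than in $\mu'$, and that of $x_w$ is smaller. Then $x_uy_w$ divides $\mu$. Replacing this factor by $x_wy_u$ preserves degree and image, and brings the exponent vector closer to that of $\mu'$. By induction, $\mu-\mu'$ lies in the ideal generated by the $f_{uw}$ with $u,w$ in the same component of $G_A$. This ideal is contained in $P_T$ whenever $T\cap A=\emptyset$. If $T\cap A\ne\emptyset$, then $S_{\ba}\subseteq P_T$. So $\mu-\mu'\in J_G$ by Theorem \ref{decomp}.
\end{proof}

Note that $F\in L_E$ if and only if $F$ becomes zero when one new variable is substituted for all $t_i$ with $i\in E$. In particular $L_E$ is prime, and $L_E=0$ if $|E|\le1$. We can now compute the colon ideal.

\begin{proposition}\label{colon}
Let $\ba\in\NN^n$ have support $A$. If $A\notin\cD_{\cS}(G)$, then $((J_G:P_{\cS})/J_G)_{\ba}=0$. If $A\in\cD_{\cS}(G)$, then $\pi_A$ induces an isomorphism
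$$
\big((J_G:P_{\cS})/J_G\big)_{\ba}\cong\{F\in I_A\mid \deg_{t_i}F\le\ba(V_i)\text{ for all }i\},
$$
where $t_{A_i}$ is renamed $t_i$.
\end{proposition}

\begin{proof}
Let $f\in S_{\ba}$ be a witness for $P_{\cS}$. Since $f\notin P_{\cS}$, we have $A\cap\cS=\emptyset$. Let $u,w\in V_i$ be non-adjacent, and put $B=A\cup\{u,w\}$. As $P_{\cS}$ is prime, $y_uy_wf\notin P_{\cS}$, and so $y_uy_wf\notin J_G$. Lemma \ref{test} gives $\pi_B(f)=\pi_B(y_uy_wf)\ne0$. But $ff_{uw}\in J_G$, so $\pi_B(f_{uw})=0$. This means that $u$ and $w$ are joined by a path in $G_B$. The path avoids $\cS$, so its inner vertices lie in $A_i$. Thus $A_i\in\cD_c(G_i)$.

We may therefore assume that $A\cap\cS=\emptyset$ and that $A_i\in\cD_c(G_i)$ for all $i$. The components of $G_A$ are then the nonempty sets $A_i$. By Lemma \ref{test}, $\pi_A$ identifies $(S/J_G)_{\ba}$ with the polynomials of degree at most $\ba(V_i)$ in each $t_i$. Let $f\in S_{\ba}$ be arbitrary and $F=\pi_A(f)$. We apply Lemma \ref{test} to the products of $f$ with the generators of $P_{\cS}$.

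Any two vertices $u,w\in V_i$ lie in the same component of $G_{A\cup\{u,w\}}$. So $ff_{uw}\in J_G$, with no condition on $f$.

Let $s\in\cS$. In $G_{A\cup\{s\}}$, the vertex $s$ and the sets $A_i$ with $i\in E_s(A)$ form one component, and the other components are unchanged. Let $z$ be the variable of this component. Then $\pi_{A\cup\{s\}}(y_sf)$ is obtained from $F$ by setting $t_i=z$ for $i\in E_s(A)$, and $\pi_{A\cup\{s\}}(x_sf)$ is $z$ times the same polynomial. Hence $x_sf,y_sf\in J_G$ if and only if $F\in L_{E_s(A)}$.

Thus $fP_{\cS}\subseteq J_G$ if and only if $F\in I_A$. If $|E_s(A)|\le1$ for some $s$, then $I_A=0$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a witness $f\in S_{\ba}$ with $|\ba|=\vv_{P_{\cS}}(J_G)$. By Proposition \ref{colon}, the support $A$ of $\ba$ lies in $\cD_{\cS}(G)$, and $F=\pi_A(f)$ is a nonzero element of $I_A$. Moreover $\ba(V_i)\ge\max\{|A_i|,\deg_{t_i}F\}$. Summing over $i$ gives one inequality.

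Conversely, let $A\in\cD_{\cS}(G)$ and $0\ne F\in I_A$. An index $i$ with $A_i=\emptyset$ belongs to no $E_s(A)$. So the coefficients of $F$, viewed as a polynomial in the corresponding variables, lie in $I_A$. Replacing $F$ by a nonzero coefficient, we may assume that these variables do not occur. There is then a vector $\ba$ with support $A$ and $\ba(V_i)=\max\{|A_i|,\deg_{t_i}F\}$ for all $i$. Proposition \ref{colon} provides a witness of degree $\ba$.
\end{proof}

\begin{remark}\label{determined}
A set $A\in\cD_{\cS}(G)$ determines $\cS$: it is the set of vertices with neighbours in at least two components of $G_A$.
\end{remark}

\begin{remark}\label{matrix}
The space of polynomials in Proposition \ref{colon} is the kernel of a $0/1$ matrix that does not depend on $K$. The columns are indexed by the monomials $\mu$ with $\deg_{t_i}\mu\le\ba(V_i)$ for all $i$, of which there are at most $2^{|\ba|}$. The rows are indexed by the pairs $(s,\mu')$ with $s\in\cS$ and $\mu'$ such a monomial. The entry is $1$ exactly when $\mu$ and $\mu'$ become equal on identifying the variables $t_i$ with $i\in E_s(A)$.
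\end{remark}

\subsection{v-numbers of claw-free graphs and block graphs}
Let $\mathcal B_{\cS}$ be the following bipartite graph. One side is $[c]$, and the other consists of those $s\in\cS$ that have neighbours in at least three of the sets $V_i$. We join $s$ to $i$ if $s$ has a neighbour in $V_i$. A \emph{pseudoforest} is a graph with at most one cycle in each component. Equivalently, none of its subgraphs has more edges than vertices.

\begin{theorem}\label{comb}
For every cut set $\cS$ of a graph $G$,
\begin{equation}\label{eq:plus}
\vv^+_{\cS}(G)=\min\Big\{\sum_{i=1}^c\max\{|A_i|,\deg_H(i)\}\ \Big|\ A\in\cD_{\cS}(G),\ H\in\cH_A\Big\}.
\end{equation}
If $c\le4$ or $\mathcal B_{\cS}$ is a pseudoforest, then $\vv_{P_{\cS}}(J_G)=\vv^+_{\cS}(G)$. This applies to all cut sets of claw-free graphs, block graphs and unicyclic graphs.
\end{theorem}

The next lemma replaces a polynomial by a graph.

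\begin{lemma}\label{product}
Let $(E_s)$ be a finite family of subsets of $[c]$, and let $0\ne F\in\bigcap_sL_{E_s}$. Assume that $c\le4$, or that the incidence graph between $[c]$ and the indices $s$ with $|E_s|\ge3$ is a pseudoforest. Then some graph $H$ on $[c]$ has an edge inside every $E_s$ and satisfies $\deg_H(i)\le\deg_{t_i}F$ for all $i$.
\end{lemma}

\begin{proof}
Since $F\ne0$, every $E_s$ has at least two elements. The hypothesis on the family survives shrinking or deleting sets. We use induction on $\sum_s|E_s|$, the empty family being trivial.

If $i\in E_s$ and $t_i$ does not occur in $F$, then $F\in L_{E_s\setminus\{i\}}$. We remove $i$ from $E_s$ and apply induction.

If some set equals $\{i,j\}$, then $F=(t_i-t_j)F'$. By primality, $F'\in L_{E_s}$ whenever $\{i,j\}\not\subseteq E_s$. We apply induction to $F'$ and these sets, and add the edge $\{i,j\}$.

In the remaining case all sets have at least three elements, and $\deg_{t_i}F\ge1$ for every $i$ in their union $X$. It suffices to find a matching on $X$ with an edge inside every set. If $c\le4$, then $|X|\in\{3,4\}$, and any matching with $\lfloor|X|/2\rfloor$ edges works. In the pseudoforest case, consider $k$ of the sets, with union $Y$. They span a subgraph of the incidence graph with $k+|Y|$ vertices and at least $3k$ edges, so $|Y|\ge2k$. Hall's theorem, applied to two copies of each set, gives pairwise disjoint pairs, one inside each $E_s$.
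\end{proof}

\begin{proof}[Proof of Theorem \ref{comb}]
Let $f\in S_{\ba}$ be a witness that is a product of variables and minors, and let $A$ be the support of $\ba$. Then $F=\pi_A(f)\in I_A$ is a nonzero product of variables and differences. Let $H$ have the edges $\{i,j\}$ for which $t_i-t_j$ divides $F$. Each prime $L_{E_s(A)}$ contains a factor of $F$, so $H\in\cH_A$. Also $\ba(V_i)\ge\max\{|A_i|,\deg_H(i)\}$. This proves one inequality in \eqref{eq:plus}.

Conversely, let $A\in\cD_{\cS}(G)$ and $H\in\cH_A$. After deleting unnecessary edges, $\deg_H(i)=0$ whenever $A_i=\emptyset$. For each $i$, form a list of vertices of $A_i$ of length $\max\{|A_i|,\deg_H(i)\}$, in which every vertex of $A_i$ appears. Assign distinct positions of this list to the edges of $H$ at $i$. Each edge receives two vertices $u,w$. Multiply the corresponding minors $f_{uw}$, and one factor $y_v$ for each unassigned entry $v$. The degree of this product has support $A$, and its image under $\pi_A$ is $\pm\prod_{\{i,j\}\in E(H)}(t_i-t_j)\in I_A$. By Proposition \ref{colon} it is a witness. This proves \eqref{eq:plus}.

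The second assertion follows from Theorem \ref{main} and Lemma \ref{product}, applied to the sets $E_s(A)$. The incidence graph in that lemma is then a subgraph of $\mathcal B_{\cS}$.

If $G$ is claw-free, $\mathcal B_{\cS}$ has no edges. If $G$ is unicyclic, its minor $\mathcal B_{\cS}$ has at most one cycle. Finally, a cycle of $\mathcal B_{\cS}$ lifts to a cycle of $G$ meeting two different sets $V_i$, and the vertices of such a cycle do not form a clique. So $\mathcal B_{\cS}$ is a forest if $G$ is a block graph.
\end{proof}

The following consequence contains the formula of \cite{L1} for two components.

\begin{corollary}\label{clawfree}
Let $G$ be connected, and let $\cS\neq\emptyset$ be a cut set each of whose vertices has neighbours in exactly two of the sets $V_i$. (This is automatic if $G$ is claw-free.) Let $\gamma_i$ be the least size of a connected subset of $V_i$ that dominates $V_i\cup N_G(V_i)$. Let $\delta_i$ be the number of $j\ne i$ with $N_G(V_i)\cap N_G(V_j)\neq\emptyset$. Then
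$$
\vv_{P_{\cS}}(J_G)=\sum_{i=1}^c\max\{\gamma_i,\delta_i\}.
$$
\end{corollary}

\begin{proof}
Every $V_i$ has a neighbour in $\cS$. Hence $A\in\cD_{\cS}(G)$ if and only if each $A_i$ is connected and dominates $V_i\cup N_G(V_i)$. The sets $E_s(A)$ are then pairs that do not depend on $A$. They are the edges of the smallest graph in $\cH_A$, whose degrees are the $\delta_i$. Now apply Theorem \ref{comb}.
\end{proof}

\subsection{v-numbers and homology}
We now allow the vertices of $\cS$ to have neighbours in three components.

\begin{definition}
Let $\Delta$ be an $r$-coloured flag complex on a set $U$ of $m$ vertices, with at least three vertices in each class. Let $\cS$ be its set of non-edges, and let $Z$ be a new set of $m-2r$ elements. The graph $G(\Delta)$ is built on $U\sqcup Z\sqcup\cS$ as follows.
\begin{itemize}
\item Make $Z\cup\cS$ a clique.
\item Join each $\{u,w\}\in\cS$ to the vertices $u$ and $w$.
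\item For each $v\in U\cup Z$, add a new path $Q_v$ with four vertices, and join $v$ to all four.
\end{itemize}
\end{definition}

This graph is connected. It is chordal, because it is a split graph with chordal graphs attached at single vertices. Every neighbourhood is a union of three cliques, so there is no induced $\mathcal K_{1,4}$. Thus $G(\Delta)\in\mathcal G$.

\begin{proposition}\label{homology}
We have $\vv(J_{G(\Delta)})\ge2(m-r)$, with equality if and only if $\widetilde H_{r-1}(\Delta;K)\ne0$. If the link of some vertex of $\Delta$ has a nonzero $(r-2)$-cycle, then $\vv(J_{G(\Delta)})\le2(m-r)+1$.
\end{proposition}

\begin{proof}
Write $G=G(\Delta)$ and $A^0=U\cup Z$, so that $|A^0|=2(m-r)$. The set $\cS$ is a cut set. The graph $G\setminus\cS$ has one component for each $u\in U$, with variable $t_u$, and one component containing $Z$, with variable $t_0$. We have $A^0\in\cD_{\cS}(G)$ and
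$$
I_{A^0}=\bigcap_{\{u,w\}\in\cS}(t_u-t_0,\ t_w-t_0).
$$

Let $T$ be any cut set, $A\in\cD_T(G)$ and $v\in A^0\setminus A$. We claim that $A$ contains at least two vertices of $Q_v$. Otherwise no vertex of $Q_v$ has two neighbours in $A$, so $Q_v$ lies in a component of $G\setminus T$. Its two ends are then joined by a path with inner vertices in $A$. This path avoids $v$, so it is $Q_v$ itself, a contradiction.

Hence $|A|\ge|A^0|$. Equality forces $A=A^0$, and then $T=\cS$ by Remark \ref{determined}. By Theorem \ref{main}, $\vv(J_G)\ge2(m-r)$, with equality if and only if
$$
W:=\{F\in I_{A^0}\mid \deg_{t_0}F\le m-2r,\ \deg_{t_u}F\le1\text{ for }u\in U\}\ne0.
$$

The space $W$ is spanned by homogeneous polynomials. Let $F$ be homogeneous of degree $m-k$, where $k\in\ZZ$, and of degree at most one in each $t_u$ with $u\in U$. It has a unique expansion
$$
F=\sum_{B\subseteq U,\ |B|\ge k}\psi(B)\,(-t_0)^{|B|-k}\prod_{u\in U\setminus B}(t_u-t_0),\qquad\psi(B)\in K.
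$$
In the coordinates $t_0$ and $t_u-t_0$, the ideal $I_{A^0}$ is monomial. So $F\in I_{A^0}$ if and only if $\psi(B)=0$ whenever $B$ contains a non-edge, that is, whenever $B\notin\Delta$. Assume this, and define multilinear polynomials in new variables $\xi_u$ by
$$
g(\xi):=\sum_B\psi(B)\prod_{u\in B}\xi_u,\qquad h(\xi):=g(\one-\xi),
$$
where $\one$ is the all-ones vector. Both have degree at most $r$.

Let $\one_C$ be the indicator vector of $C\subseteq U$. As a polynomial in $t_0$, the coefficient of $\prod_{u\in C}t_u$ in $F$ is
$$
(-t_0)^{m-k-|C|}\sum_{B\cap C=\emptyset}\psi(B)=(-t_0)^{m-k-|C|}\,h(\one_C).
$$
A multilinear polynomial vanishes at all $\one_C$ with $|C|<j$ if and only if it has no term of degree less than $j$, as one sees by induction on $|C|$. Therefore, for $e\in\{0,1\}$,
\begin{equation}\label{eq:degree}
\deg_{t_0}F\le m-2r+e\iff h\text{ has no term of degree}<2r-k-e.
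\end{equation}

Suppose that $0\ne F\in W$. Since $g\ne0$, we have $k\le r$. Since $h\ne0$, \eqref{eq:degree} gives $2r-k\le r$. Thus $k=r$, the function $\psi$ is supported on faces with $r$ vertices, and $h$ has no term of degree $r-1$. For $|B'|=r-1$, the coefficient of $\prod_{u\in B'}\xi_u$ in $h$ is $(-1)^{r-1}\sum_{B\supset B'}\psi(B)$. So $\psi$ has zero line sums, and it is a nonzero cycle by Remark \ref{cycles}.

Conversely, let $\psi$ be a nonzero $(r-1)$-cycle and take $k=r$. Then $g$ is linear in the variables of each colour class. As $\psi$ has zero line sums, $g$ is unchanged when a constant is added to all variables of one class. Hence $h(\xi)=g(-\xi)$ is homogeneous of degree $r$, and $0\neq F\in W$ by \eqref{eq:degree}. This proves the first assertion.

Finally, let $g'$ be the polynomial attached to a nonzero $(r-2)$-cycle in the link of $u$. The link is $(r-1)$-coloured, so $g'(\one-\xi)=g'(-\xi)$ as above. Take $k=r$ and $g=\xi_ug'$. Then $h=(1-\xi_u)g'(-\xi)$ has no term of degree less than $r-1$. By \eqref{eq:degree}, the corresponding $F\in I_{A^0}$ has $\deg_{t_0}F\le m-2r+1$. Theorem \ref{main} gives the last assertion.
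\end{proof}

\begin{theorem}\label{field}
For every $q\ge2$ there are $G\in\mathcal G$ and $k\in\NN$ such that $\vv(J_G)=k$ if $\car K$ is a prime dividing $q$, and $\vv(J_G)=k+1$ otherwise.
\end{theorem}

\begin{proof}
Attach a disc to a circle by the standard $q$-fold covering. The second homology of this space is the kernel of multiplication by $q$ on $K$. Let $\Delta$ be the barycentric subdivision of a triangulation of the space. It is flag, and it is $3$-coloured by the dimension of the original faces. The link of the barycentre of a triangle is a hexagon. Apply Proposition \ref{homology}.
\end{proof}

\begin{corollary}\label{patterns}
The number $\vv(J_G)$ depends only on $G$ and $p=\car K$; denote it by $\vv^{(p)}(G)$. An integer-valued function on the primes has the form $p\mapsto\vv^{(0)}(G)-\vv^{(p)}(G)$ for some graph $G$ if and only if it is nonnegative and has finite support.
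\end{corollary}

\begin{proof}
We use Remark \ref{matrix}. The rank of an integer matrix depends only on the characteristic. In characteristic $p$ it is at most the rational rank, with equality for almost all $p$. Only the finitely many matrices with $|\ba|\le\vv^{(0)}(G)$ matter. This gives the first assertion and the necessity of the conditions. For sufficiency, take disjoint unions of the graphs of Theorem \ref{field} with $q$ prime, and use Proposition \ref{additive}.
\end{proof}

\subsection{The complexity of the v-number}
By Theorem \ref{comb}, deciding whether $\vv(J_G)\le k$ is in $\mathrm{NP}$ for claw-free graphs. For general graphs we have the following result.

\begin{theorem}\label{pspace}
Fix a field $K$. Deciding whether $\vv(J_G)\le k$, given $G$ and $k$, is $\mathrm{PSPACE}$-complete. It remains so for $G\in\mathcal G$.
\end{theorem}

In view of Proposition \ref{homology}, hardness is a statement about complexes.

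\begin{lemma}\label{hard}
It is $\mathrm{PSPACE}$-hard to decide whether $\widetilde H_{r-1}(\Delta;K)\ne0$, where $\Delta$ is an $r$-coloured flag complex given by its colour classes and non-edges, and each class has at least three vertices.
\end{lemma}

\begin{proof}
\emph{Step 1: a recurrence.} Take a deterministic polynomial-space machine and an input. Encode configurations by strings of $d$ bits, and let $\kappa_0$ be the initial one. Define a partial map $\phi$ on pairs $(\kappa,j)$ with $0\le j<2^d$. If $\kappa$ is accepting, put $\phi(\kappa,j)=(\kappa_0,0)$. If $\kappa$ is not accepting, has successor $\kappa'$, and $j<2^d-1$, put $\phi(\kappa,j)=(\kappa',j+1)$. Otherwise leave $\phi$ undefined. Every periodic orbit passes through $(\kappa_0,0)$. So the machine accepts if and only if $\phi$ has a periodic orbit, or equivalently a two-sided infinite orbit.

In polynomial time we can build a circuit for $\phi$ consisting of binary NAND gates $0,\dots,\ell-1$, each reading inputs or earlier gates. We arrange that all outputs are gates, and that gate $\ell-1$ has value $1$ exactly when $\phi$ is defined. Take one copy of the circuit for each $j\in\ZZ$, feed the output of each copy into the next, and give gate $i$ of copy $j$ the number $j\ell+i$. Put $N=2\ell$. Then the machine accepts if and only if some sequence of bits $(b_\tau)_{\tau\in\ZZ}$ satisfies
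\begin{equation}\label{eq:rec}
b_\tau=\mathrm{NAND}(b_{\tau-\alpha(\tau)},b_{\tau-\beta(\tau)}),\qquad b_\tau=1\ \text{ if }\tau\equiv-1\pmod\ell.
\end{equation}
Here the functions $\alpha,\beta\colon\ZZ\to\{1,\dots,N-1\}$ record the wiring and have period $\ell$.

\emph{Step 2: a directed graph.} A \emph{letter} is a triple $(\tau,p,q)\in\ZZ/2N\times\{0,1\}^2$. It has \emph{time} $\tau$ and \emph{value} $\mathrm{NAND}(p,q)$. We exclude the triples with value $0$ and $\tau\equiv-1\pmod\ell$. Two letters \emph{conflict} if one is $(\tau,p,q)$ and the other has either time $\tau-\alpha(\tau)$ and value $1-p$, or time $\tau-\beta(\tau)$ and value $1-q$. A \emph{word} is a sequence of at most $N$ pairwise non-conflicting letters with consecutive times. Since times are taken modulo $2N$, two letters in such a sequence have time difference $\alpha(\tau)$ or $\beta(\tau)$ only if their positions have that same difference.

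Let $D$ be the directed graph whose vertices are the words of length $N-1$ and whose arcs are the words of length $N$, each directed from its prefix to its suffix. A solution of \eqref{eq:rec} gives a two-sided infinite directed walk in $D$, through the letters $(\tau,b_{\tau-\alpha(\tau)},b_{\tau-\beta(\tau)})$. Conversely, the values along such a walk solve \eqref{eq:rec}. So the machine accepts if and only if $D$ has a directed cycle.

The last letter of an arc is determined by the others, so all out-degrees in $D$ are at most one. Hence every cycle of the underlying undirected graph is directed. It follows that the machine accepts if and only if $D$ carries a nonzero \emph{circulation}, that is, a $K$-valued function on the arcs whose incoming and outgoing sums agree at every vertex.

\emph{Step 3: a complex.} For $j\in\ZZ/N$, let the class $U_j$ consist of a new symbol $*_j$ and the letters whose time is congruent to $j$ modulo $N$. Take one more class, the \emph{clock} $\{o_\tau\mid\tau\in\ZZ/2N\}$, so that $r=N+1$. Let $\Delta$ be the flag complex whose non-edges are:
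\begin{itemize}
\item the pairs inside a class, and the pairs of conflicting letters;
\item the pairs $\{o_\tau,\lambda\}$, where $\lambda$ is a letter with time outside $\{\tau,\dots,\tau+N\}$;
\item the pairs $\{o_\tau,*_j\}$ with $j\equiv\tau\pmod N$.
\end{itemize}
These data can be computed in polynomial time.

We apply Remark \ref{cycles}. Any function on the tuples without stars extends uniquely to a function with zero line sums in all directions $U_j$. Its value on a tuple with $e$ stars is $(-1)^e$ times the sum of its values over all ways of replacing the stars by letters of their classes. Consequently, the $(r-1)$-cycles correspond to the functions $\psi(w,\tau)$, where $w$ consists of one letter from each $U_j$, such that:
\begin{itemize}
\item[(i)] $\psi(w,\tau)=0$ unless $w\cup\{o_\tau\}\in\Delta$;
\item[(ii)] $\sum_\tau\psi(w,\tau)=0$ for every $w$;
\item[(iii)] for $j\equiv\tau\pmod N$, the sum of $\psi(w,\tau)$ over the letter in $U_j$, with the other letters fixed, is zero.
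\end{itemize}
Indeed, (i) accounts for the non-edges without a star, (ii) for the line sums along the clock, and (iii) for the non-edges $\{o_\tau,*_j\}$.

Now $w\cup\{o_\tau\}\in\Delta$ exactly when the letters of $w$ form an arc of $D$ with starting time $\tau$ or $\tau+1$. Thus (i) and (ii) say that $\psi$ is given by one scalar
$$
\chi(w):=\psi(w,\sigma)=-\psi(w,\sigma-1)
$$
for each arc $w$, where $\sigma$ is its starting time. Condition (iii) is vacuous unless the fixed letters form a vertex $w'$ of $D$ with starting time $\tau+1$. In that case it reads
$$
\sum_{w\text{ with suffix }w'}\chi(w)-\sum_{w\text{ with prefix }w'}\chi(w)=0.
$$
So $\widetilde H_{r-1}(\Delta;K)$ is isomorphic to the space of circulations on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pspace}]
Hardness follows from Lemma \ref{hard} and Proposition \ref{homology}, since $G(\Delta)$ can be built in polynomial time.

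For membership we may assume $k\le n$, because $\vv_{P_\emptyset}(J_G)\le n$. Run through all cut sets $\cS$ and all $\ba$ with $|\ba|\le k$ and support in $\cD_{\cS}(G)$, and test whether the matrix of Remark \ref{matrix} has a nonzero kernel. This matrix has size $2^{O(n)}$, and each entry is computable in polynomial time. Matrix rank over a fixed prime field is in uniform $\mathrm{NC}$ (see \cite{Mul}, and also \cite{ABO} for $\mathbb Q$), so it is computable in space polylogarithmic in the size of the matrix \cite{Bor}. Recomputing entries when they are needed, we use space polynomial in $n$.
\end{proof}

\begin{remark}
Add to $G(\Delta)$ a vertex $s_0$ joined to all of $U\cup Z\cup\cS$, and call the resulting chordal graph $G'$. The proof of Proposition \ref{homology} applies to $G'$ with the cut set $\cS\cup\{s_0\}$, since $I_{A^0}$ does not change. It also shows that $A^0\cup\{s_0\}$ is a minimum connected dominating set. Hence $\vv(J_{G'})=\gamma_c(G')$ if and only if $\widetilde H_{r-1}(\Delta;K)=0$. So equality in the bound $\vv(J_G)\le\gamma_c(G)$ of \cite{JS} can depend on the field, and is $\mathrm{PSPACE}$-complete to decide.
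\end{remark}

\section{Some examples}\label{examples}

We apply the formulas to two families of graphs, and then show how far the hypotheses of Theorem \ref{comb} are needed.

\subsection{Binary trees}
Let $B_n$ be the complete binary tree of depth $n$. Dey, Jayanthan and Saha \cite{DJS} gave an upper bound for its v-number and conjectured the recursion below.

\begin{proposition}
For $n\ge0$ we have $\vv(J_{B_n})=\lfloor2^{n+2}/7\rfloor$. In particular, $\vv(J_{B_n})=2^{n-1}+\vv(J_{B_{n-3}})$ for $n\ge3$.
\end{proposition}

\begin{proof}
Give the leaves height $0$. Let $A^*$ be the set of vertices of height congruent to $1$ modulo $3$. Then $|A^*|=2^{n-1}+2^{n-4}+\dots=\lfloor2^{n+2}/7\rfloor$, where the sum stops at the last nonnegative exponent.

The vertices of height congruent to $2$ form a cut set $\cS^*$. The components of $B_n\setminus\cS^*$ are three-vertex paths centred at the vertices of $A^*$, and possibly the root alone. So $A^*\in\cD_{\cS^*}(B_n)$, and the sets $E_s(A^*)$ are disjoint pairs. Formula \eqref{eq:plus} gives $\vv(J_{B_n})\le|A^*|$.

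Now let $\cS$ be any cut set and $A\in\cD_{\cS}(B_n)$. For $v\in A^*$, let $X_v$ consist of $v$, its children and its grandchildren, if any. These sets are pairwise disjoint. Suppose that $A\cap X_v=\emptyset$. Then neither $v$ nor a child of $v$ has two neighbours in $A$, so these three vertices lie outside $\cS$. The only path between the two children passes through $v$, which forces $v\in A$, a contradiction. Thus $|A|\ge|A^*|$, and Theorem \ref{main} gives the lower bound.
\end{proof}

\subsection{Cycles}
The next formula was also conjectured in \cite{DJS}, where the upper bound is proved. Liwski \cite{L1} proved it when $3$ divides $n$, and up to an error of one otherwise. Cycles are treated again in \cite{L2}, by means of transversals. We include the short derivation from Corollary \ref{clawfree}.

\begin{proposition}\label{cycle}
For $n\ge6$, the cycle $C_n$ has $\vv(J_{C_n})=\lceil2n/3\rceil$.
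\end{proposition}

\begin{proof}
A nonempty cut set has $c\ge2$ vertices and leaves $c$ paths, say with $n_1,\dots,n_c$ vertices. In Corollary \ref{clawfree} we have $\gamma_i=n_i$, while $\delta_i=1$ if $c=2$ and $\delta_i=2$ if $c\ge3$. For $c=2$, as for the empty cut set, the local v-number is $n-2\ge2n/3$. For $c\ge3$ it is
$$
\sum_i\max\{n_i,2\}\ge\frac23\sum_i(n_i+1)=\frac{2n}3.
$$
Taking $c=\lfloor n/3\rfloor$ and all $n_i\ge2$ gives the value $n-c=\lceil2n/3\rceil$.
\end{proof}

\begin{example}
Label $G=C_8$ cyclically by $1,5,3,6,2,7,4,8$, and let $\prec$ be the lexicographic order with $x_1\succ\dots\succ x_8\succ y_1\succ\dots\succ y_8$. Put $\mu=x_1x_2y_3y_4$ and $\mathfrak p=(x_s,y_s\mid s\ge5)$. Each $s\ge5$ has neighbours $i\in\{1,2\}$ and $j\in\{3,4\}$. The elements $f_{is}$ and $x_sf_{ij}$ of $J_G$ have initial terms $x_iy_s$ and $x_sx_iy_j$, so $\mathfrak p\subseteq(\init(J_G):\mu)$. Equality holds, because $\init(J_G)\subseteq\mathfrak p$ and $\mu\notin\mathfrak p$. By Proposition \ref{cycle},
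$$
\vv(\init(J_G))\le4<6=\vv(J_G).
$$
\end{example}

\subsection{Witnesses that do not factor}
The last two examples are valid over every field.

\begin{example}\label{five}
Take five disjoint three-vertex paths, with centres $0,1,2,3,4$. For $i\in\{1,2\}$ and $j\in\{3,4\}$, add a vertex $s_{ij}$ joined to $0$, $i$ and $j$. The four new vertices form a cut set $\cS$ with five components, and every $A\in\cD_{\cS}(G)$ contains the five centres. The polynomial
$$
F=(t_0-t_1)(t_0-t_2)-(t_0-t_3)(t_0-t_4)
$$
lies in $I_A$ and has degree one in each variable. Hence $\vv_{P_{\cS}}(J_G)=5$.

On the other hand, an edge at $0$ lies in two of the four triples $\{0,i,j\}$, and any other edge lies in at most one. A matching on five vertices has at most two edges, so $\cH_A$ contains no matching. By \eqref{eq:plus}, $\vv^+_{\cS}(G)>5$.
\end{example}

\begin{example}\label{gap}
We always have $\vv^+_{\cS}(G)\le\vv_{P_{\cS}}(J_G)^2$. Indeed, take an optimal $A$ in Theorem \ref{main} and let $H$ be complete on $\{i\mid A_i\ne\emptyset\}$; the sum in \eqref{eq:plus} is then at most $|A|^2$. The exponent $2$ cannot be lowered.

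To see this, fix $k\ge2$ and let $G$ be the point--line incidence graph of the affine space $\mathbb F_q^k$. The lines form a cut set $\cS$ with $q^{2k-2}\le|\cS|\le q^{2k}$, and the components are the $c=q^k$ points. Let $A$ be the set of all points. The multilinear polynomials in $t_1,\dots,t_c$ form a space of dimension $2^c$, on which each $L_{E_s(A)}$ imposes $(q+1)2^{c-q}$ linear conditions. For large $q$ we have $|\cS|(q+1)<2^q$, so $I_A$ contains a nonzero multilinear polynomial and $\vv_{P_{\cS}}(J_G)\le q^k$.

Two lines share at most one point, so every graph $H$ in \eqref{eq:plus} has at least $|\cS|$ edges. Therefore
$$
\vv^+_{\cS}(G)\ge2q^{2k-2}\ge2\,\vv_{P_{\cS}}(J_G)^{2-2/k}.
$$
\end{example}

\end{document}
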